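# Hasty Stopping in Local Time: the Wald Problem with Ambiguity, Noise and News

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ambiguity-averse decision maker (DM), who updates prior by prior and foresees her own preference reversals, chooses when to stop learning and act. Auster, Che and Mierendorff (2024) solved this problem for conclusive Poisson evidence about one state. We find all equilibria when the DM observes a Brownian signal together with conclusive evidence about either, both or neither of the states. Payoffs may be asymmetric, and the cost of learning and the degree of ambiguity are arbitrary. An equilibrium always exists. It is unique under small and under large ambiguity, but in between there can be Pareto-ranked equilibria. Above an explicit level of ambiguity, every equilibrium involves randomized stopping in local time. As the Brownian signal becomes uninformative in the original setting, all equilibrium values converge to the value of the Auster–Che–Mierendorff solution. This holds for every cost, including those at which their model has a continuum of equilibria.

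**Keywords:** Wald problem, ambiguity aversion, time inconsistency, local time, equilibrium selection
**JEL Classification Numbers:** C61, C73, D81, D83

## 1 Introduction

Someone who postpones a decision in order to learn typically receives two kinds of information. A drug developer, for instance, sees a steady flow of noisy trial data and may at any time obtain a result that settles the matter. For a Bayesian, the optimal response has been understood since Wald (1947). A DM who entertains several priors and guards against the worst of them, as in Gilboa and Schmeidler (1989), faces a harder problem. Her worst-case prior changes as evidence accumulates, so she must anticipate that her later selves will not follow her plans.

Auster, Che and Mierendorff (2024), henceforth ACM, formulate this problem as an intrapersonal game. Their main theorem constructs an equilibrium when the only information is conclusive evidence for one of two states. They prove uniqueness for low and for high costs of learning, and exhibit a continuum of equilibria for intermediate costs. Their argument is a backward induction, which is available because beliefs move in one direction in the absence of news. They also sketch, without a theorem, a solution for a purely Brownian signal and symmetric payoffs. There the induction turns into a fixed-point problem, which they leave unsolved.

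We solve the model that combines these technologies and also allows conclusive evidence for the second state. Theorem 1 lists all of its equilibria and shows that the list is never empty. Three further findings emerge.

First, hasty stopping cannot be described by a stopping rate alone. Every equilibrium that is not pure requires the DM to stop in proportion to the local time that her beliefs spend at one or two particular states. This ingredient is missing from ACM's Brownian sketch.

Second, hasty stopping can be self-fulfilling. In the symmetric Brownian model we count the equilibria exactly. Over an interval of ambiguity levels there are two, and every self weakly prefers the one without hasty stopping (Proposition 1).

Third, the multiplicity in ACM's own model is fragile. A vanishing amount of Brownian information selects the solution of their main theorem, whatever the cost (Theorem 2).

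In place of backward induction we use a geometric argument. We split the problem at the states where the DM's value does not depend on her belief. Each side is then a Bayesian problem, one summarized by a concave function of the belief and the other by a convex one. An equilibrium joins the two sides, either by a line separating these functions or by the solution of a scalar obstacle problem.

*Related Literature.* We take from ACM the preferences, the saddle-point notion of equilibrium, and the insight that randomized stopping makes the value independent of the belief. Smooth pasting at the innermost belief, and special cases of the differential equation in (6), are also theirs. Auster and Kellner (2023) study related timing problems. Epstein and Ji (2022) solve the Brownian problem with recursive, and hence time-consistent, preferences. They find that large ambiguity can lead the DM to reject learning, which parallels part (iv) of our Theorem 1. Huang and Yu (2021) study equilibrium stopping with $\alpha$-maxmin preferences.

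Randomized stopping in local time appears in Ekström, Glover and Leniec (2017) for games with heterogeneous beliefs, in Décamps, Gensbittel and Mariotti (2022) for the war of attrition, and in Bodnariu, Christensen and Lindensjö (2024) for non-exponential discounting. We borrow this class of strategies, together with the test against short deviations of Christensen and Lindensjö (2020). In our pure equilibrium each stopping boundary is controlled by a different belief, much as it is controlled by a different voter in Chan, Lizzeri, Suen and Yariv (2018).

## 2 Model

The state is $\omega\in\{L,R\}$, and action $a\in\{\ell,r\}$ pays $u_a^\omega$. As in ACM, $\min\{u_r^R,u_\ell^L\}>\max\{u_\ell^R,u_r^L\}$. Put $\delta_a=|u_a^R-u_a^L|$ and $\delta^\omega=|u_r^\omega-u_\ell^\omega|$. For a probability $p$ of state $R$, let
$$U_a(p)=pu_a^R+(1-p)u_a^L,\qquad U=U_\ell\vee U_r,\qquad U_\rho=\rho U_r+(1-\rho)U_\ell .$$
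The lines $U_\ell$ and $U_r$ cross at $(\hat p,\hat u)$. The mixed action $\hat\rho=\delta_\ell/(\delta_\ell+\delta_r)$ pays $\hat u$ in both states. Let $\pi_a(w)$ solve $U_a(\pi_a(w))=w$. For $w\ge\hat u$ define
$$I(w)=\{q\in[0,1]:U(q)\le w\}=[\pi_\ell(w),\pi_r(w)]\cap[0,1].$$

*Information.* At flow cost $c>0$ the DM observes a Brownian motion with state-dependent drift and signal-to-noise ratio $\psi>0$. Independently, evidence revealing state $\omega$ arrives in that state at rate $\lambda_\omega\ge0$, whereupon she takes the matching action. ACM's main theorem concerns the limit case $\psi=\lambda_L=0$. Write $\gamma=\psi^2/2$ and $\eta=\lambda_L-\lambda_R$. Absent news, the log-likelihood ratio $Z$ has volatility $\psi$, and drift $\eta+\gamma$ in state $R$ and $\eta-\gamma$ in state $L$.

*Ambiguity and updating.* A *belief path* is a function $q(z)$ such that $\operatorname{logit}q(z)-z$ is constant, where $\operatorname{logit}q=\ln\frac q{1-q}$. It records the updates of a single prior. When $Z=z$, the DM's set of beliefs is $\mathcal P(z)=[\underline p(z),\overline p(z)]$, whose endpoints have log-odds $z\mp\Delta/2$. The constant $\Delta>0$ is the degree of ambiguity. Stopping at once guarantees $\underline U(z)=\min_{\mathcal P(z)}U$.

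Let $X(w)=\lambda_R(u_r^R-w)$ and $Y(w)=\lambda_L(u_\ell^L-w)$. Under belief $q$, the flow gain from waiting with continuation value $\phi(z)$ is
$$\mathcal B_q\phi=\gamma\phi''+[\eta+\gamma(2q-1)]\phi'+qX(\phi)+(1-q)Y(\phi)-c. \tag{1}$$
This expression is affine in $q$, with slope
$$\kappa[\phi]=2\gamma\phi'+X(\phi)-Y(\phi).$$

*Bayesian benchmark.* The Bayesian problem is a standard stopping problem for a one-dimensional diffusion (see Peskir and Shiryaev, 2006). Its value $\Phi$ is convex and $C^1$. There are thresholds $0<p_\ell^B<\hat p<p_r^B<1$ such that $\Phi>U$ exactly on $(p_\ell^B,p_r^B)$. Along a belief path, $\mathcal B_q\Phi(q)\le0$, with equality between the thresholds.

Let $w_*=\Phi(p_*)$ be the minimum of $\Phi$. Then $p_*$ is interior to $I(w_*)$, and $I(w_*)\subset(p_\ell^B,p_r^B)$. We check in Appendix A.1 that $\Phi''(p_*)>0$.

*Knightian benchmark.* Define
$$h(w)=\min_{q\in I(w)}\{qX(w)+(1-q)Y(w)\},\qquad \underline c=h(\hat u).$$
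The function $h$ is nonincreasing, and strictly decreasing on $[\hat u,w_*]$ unless $\lambda_L=\lambda_R=0$. Since $\Phi''(p_*)>0$, we have $h(w_*)<c$. Let $w_0=\hat u$ if $c\ge\underline c$, and otherwise let $w_0$ solve $h(w_0)=c$. Then $w_0<w_*$, and $h(w)<c$ for all $w>w_0$. Neither $\underline c$ nor $w_0$ depends on $\psi$. For $\lambda_L=0$ they are ACM's lower cost threshold and their value under Knightian uncertainty.

## 3 Sophisticated Stopping Rule

### 3.1 Intrapersonal game

A *strategy* consists of a closed set $S\subset\mathbb R$, a measure $\mu$ on $C=\mathbb R\setminus S$ that is finite on bounded sets, and a Borel function $\rho:\mathbb R\to[0,1]$. The DM stops when $Z$ enters $S$, or when $\int L_t^y\,\mu(dy)$ exceeds an independent unit exponential variable. Here $L_t^y$ is the local time, or occupation density, of $Z$ at $y$. On stopping at $z$ she takes $r$ with probability $\rho(z)$.

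A density of $\mu$ is thus an ordinary stopping rate, while an atom prescribes stopping in local time. A strategy is *pure* if $\mu=0$ and $\rho\in\{0,1\}$ on $S$.

Let $v_\omega(z)$ be the expected payoff in state $\omega$, and put
$$V(p,z)=pv_R(z)+(1-p)v_L(z),\qquad W(z)=\min_{p\in\mathcal P(z)}V(p,z).$$
By the Itô–Tanaka formula, on a bounded component of $C$ the values are the unique continuous solutions of
$$\mathcal B_1v_R=(v_R-U_\rho(1))\,\mu,\qquad \mathcal B_0v_L=(v_L-U_\rho(0))\,\mu \tag{2}$$
that equal the stopping payoffs at the endpoints. These are identities between measures. Let $V^\epsilon(p,z)$ be the payoff from waiting until news arrives or $Z$ leaves $(z-\epsilon,z+\epsilon)$, and following the strategy afterwards.

**Definition 1.** A strategy is an *equilibrium* if there is a Borel function $\pi$, with $\pi(z)\in\arg\min_{p\in\mathcal P(z)}V(p,z)$ for all $z$, such that

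- **(E1)** $W(z)\ge U(\pi(z))$ for all $z$;
- **(E2)** $W(z)=U_{\rho(z)}(\pi(z))$ for all $z\in S$ and for $\mu$-almost all $z$;
- **(E3)** $\limsup_{\epsilon\downarrow0}\epsilon^{-2}[V^\epsilon(\pi(z),z)-W(z)]\le0$ for all $z\in S$.

Conditions (E1) and (E2) are those of ACM's pseudo equilibrium. Condition (E3) is the counterpart of what their HJB conditions add: a self who stops must not gain from a short delay. We identify equilibria that have the same values $(v_L,v_R)$.

### 3.2 Main Result

The theorem refers to two explicit families of strategies, constructed below. *Switching profiles* are indexed by a value $w\in[w_2,w_*)$, and *hedging profiles* by a length $T>0$. Each profile comes with a degree of ambiguity, denoted $\Delta^s(w)$ or $\Delta^h(T)$.

**Theorem 1.** *Fix the payoffs, $c>0$, $\psi>0$ and $\lambda_L,\lambda_R\ge0$.*

*(i) An equilibrium exists for every $\Delta>0$. Every equilibrium has cutoffs $z_\ell<z_-\le z_+<z_r$ with the following properties.*

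- *The DM takes $\ell$ for $z\le z_\ell$ and takes $r$ for $z\ge z_r$.*
- *She experiments without stopping on $(z_\ell,z_-)$, where $\pi=\overline p$, and on $(z_+,z_r)$, where $\pi=\underline p$.*
- *On $[z_-,z_+]$ her value does not depend on the belief.*

*(ii) The equilibria are exactly the switching profiles with $\Delta^s(w)=\Delta$ and the hedging profiles with $\Delta^h(T)=\Delta$.*

*(iii) There is $\Delta^*\in(0,\infty)$ such that a pure equilibrium exists if and only if $\Delta\le\Delta^*$, and there is never more than one. In every other equilibrium, $\mu$ has an atom at $z_-$ or at $z_+$.*

*(iv) The equilibrium is unique for all sufficiently small $\Delta$ and for all sufficiently large $\Delta$. As $\Delta\to\infty$, $W(z)\to w_0$ for each $z$. If $c>\underline c$, then for large $\Delta$ the DM stops at once with action $\hat\rho$ on an interval of length $\Delta-O(1)$. If $c\le\underline c$, she never does so.*

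By part (iv), the Brownian signal is worthless under extreme ambiguity, however precise it is. Only conclusive evidence keeps its value.

We now construct the profiles. The properties asserted along the way are proved in Lemmas 3–5.

*The outer regions.* Fix $w\in[\hat u,w_*]$. For $d>0$, let $(v_L^d,v_R^d)$ solve (2) with $\mu=0$ on $[-d,0]$, with $v_\omega^d(-d)=u_\ell^\omega$ and $v^d_\omega(0)=w$. Let $\tilde v^d_\omega$ solve the same equations on $[0,d]$, with $\tilde v_\omega^d(0)=w$ and $\tilde v_\omega^d(d)=u_r^\omega$. These equations are linear with constant coefficients. For $q\in I(w)$ define
$$f(q,w)=\inf_{d>0}\big[qv_R^d+(1-q)v_L^d\big]'(0),\qquad g(q,w)=\sup_{d>0}\big[q\tilde v_R^d+(1-q)\tilde v_L^d\big]'(0). \tag{3}$$
In the first problem, a Bayesian who holds belief $q$ at $0$, and collects $w$ on reaching $0$, chooses where to give up and take $\ell$. Call her choice $d(q,w)$. The function $f$ is strictly concave in $q$, the function $g$ is strictly convex in $q$, and $f\le g$.

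Each profile specifies a pair $(\overline q,w_-)$ for the left side and a pair $(\underline q,w_+)$ for the right side. The cutoffs are given by $\overline p(z_-)=\overline q$ and $z_\ell=z_--d(\overline q,w_-)$, and symmetrically by $\underline p(z_+)=\underline q$ and the maximizer in (3).

*Switching profiles.* Here $z_-=z_+$ and $w_-=w_+=w$. For $w\in(\hat u,w_*)$, let $(\underline q,\overline q)$ be the unique maximizer in
$$K(w)=\max\left\{\frac{f(\overline q,w)-g(\underline q,w)}{\overline q-\underline q}\;:\;\underline q<\overline q\text{ in }I(w)\right\}, \tag{4}$$
and put $\Delta^s(w)=\operatorname{logit}\overline q-\operatorname{logit}\underline q$. The function $K$ is increasing and has a unique zero $w_1$. Define
$$a_r=\frac{\gamma}{\delta_r}\big[f_q(\overline q,w_-)-K\big],\qquad a_\ell=\frac{\gamma}{\delta_\ell}\big[g_q(\underline q,w_+)-K\big]. \tag{5}$$
Both numbers are nonnegative. There are $w_1\le w_2\le w_3<w_*$ such that both are positive on $[w_1,w_2)$, exactly one is positive on $[w_2,w_3)$, and neither is positive on $[w_3,w_*)$.

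For $w\in[w_2,w_*)$, the profile has an atom of $\mu$ at $z_-$ of size $a_r$ with action $r$, or of size $a_\ell$ with action $\ell$, whichever is positive. There is no other randomization. The threshold in the theorem is $\Delta^*=\Delta^s(w_3)$.

*Hedging profiles.* Here $z_+-z_-=T>0$. Let $\overline f(w)=\max_{I(w)}f(\cdot,w)$ and $\underline g(w)=\min_{I(w)}g(\cdot,w)$, attained at $q_-(w)$ and $q_+(w)$. Let $W_T:[0,T]\to[\hat u,w_*]$ be the unique function with Lipschitz derivative that satisfies
$$\begin{gathered}\max\Big\{\min_{q\in I(W)}\mathcal B_qW,\ \hat u-W\Big\}=0\quad\text{a.e.},\\ W'(0)=\overline f(W(0)),\qquad W'(T)=\underline g(W(T)).\end{gathered} \tag{6}$$
Put $w_-=W_T(0)$, $w_+=W_T(T)$, $\overline q=q_-(w_-)$, $\underline q=q_+(w_+)$ and
$$\Delta^h(T)=T+\operatorname{logit}\overline q-\operatorname{logit}\underline q. \tag{7}$$

On $[z_-,z_+]$ both state-contingent values equal $W(z)=W_T(z-z_-)$. Where $W=\hat u$, the DM stops with action $\hat\rho$. Elsewhere, with $\kappa=\kappa[W]$, she takes $r$ at rate $-\kappa/\delta_r$ if $\kappa<0$, and takes $\ell$ at rate $\kappa/\delta_\ell$ if $\kappa>0$. In addition, $\mu$ has an atom $a_r$ at $z_-$ with action $r$, and an atom $a_\ell$ at $z_+$ with action $\ell$. Their sizes are given by (5) with $K=0$, and one of them may be zero.

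*The role of local time.* Suppose that the DM takes $\ell$ at a positive rate up to $z_+$. This stopping is what holds $v_R-v_L$ at zero. Once it ceases, $v_R-v_L$ has second derivative $-\kappa/\gamma<0$. Yet $v_R-v_L$ must turn positive if $\underline p$ is to be the worst belief beyond $z_+$. The values therefore need a kink at $z_+$, and by (2) only an atom of $\mu$ can produce one.

## 4 Multiplicity and Selection

*Self-fulfilling haste.* One might hope that the uniqueness in Theorem 1(iv) holds for all $\Delta$. It fails even in the simplest case.

**Proposition 1.** *Let $\lambda_L=\lambda_R=0$, $u_r^R=u_\ell^L$ and $u_\ell^R=u_r^L$, and put $\Delta_*=\Delta^s(w_1)$. Then $0<\Delta_*<\Delta^*$. The equilibrium is unique if $\Delta\le\Delta_*$ or $\Delta>\Delta^*$. If $\Delta_*<\Delta\le\Delta^*$, there are exactly two equilibria: the pure one and a hedging profile. The pure one has a weakly higher worst-case value at every state, and a strictly higher one at $z=0$.*

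A self who expects her neighbors to stop hastily has less to gain from learning, and so is willing to stop hastily herself. In ACM's Poisson model this feedback is absent, because no state is visited twice.

*Selection in the Poisson model.* Let $\lambda_L=0<\lambda_R$. Denote by $W^0$ the worst-case value in the equilibrium of ACM's Theorem 1, or of its Case 2 variant in their online appendix.

**Theorem 2.** *Fix the payoffs, $\lambda_R>0$, $c>0$ and $\Delta>0$. Let $\psi_n\downarrow0$, and let $W_n$ be the worst-case value of any equilibrium with signal-to-noise ratio $\psi_n$. Then $W_n\to W^0$ locally uniformly.*

The other equilibria that ACM find at intermediate costs have a downward jump in $W$, so none of them is such a limit. ACM argue against them by Pareto dominance or by strengthening the solution concept. Theorem 2 eliminates them by perturbing the information technology instead.

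## 5 Concluding Remarks

The pattern discovered by ACM does not depend on beliefs moving in one direction. The worst-case belief still passes from one end of the belief set to the other exactly once, and all hasty stopping occurs during that passage. Two features do depend on one-directional beliefs: stopping rates no longer suffice, and the equilibrium need not be unique.

Two questions remain open. For intermediate $\Delta$ outside the setting of Proposition 1, we reduce the count of equilibria to two scalar equations but do not bound the number of their roots. We also do not treat inconclusive jumps. Beliefs could then jump over the middle region, and the problem would no longer split into two Bayesian halves.

## References

Ambrosio, L., Fusco, N., and Pallara, D. (2000). *Functions of Bounded Variation and Free Discontinuity Problems*. Oxford University Press.

Auster, S., Che, Y.-K., and Mierendorff, K. (2024). Prolonged learning and hasty stopping: The Wald problem with ambiguity. *American Economic Review*, 114(2):426–461. arXiv:2208.14121.

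Auster, S. and Kellner, C. (2023). Timing decisions under model uncertainty. Working paper.

Bodnariu, A., Christensen, S., and Lindensjö, K. (2024). Local time pushed mixed equilibrium strategies for time-inconsistent stopping problems. *SIAM Journal on Control and Optimization*, 62(2):1261–1290.

Chan, J., Lizzeri, A., Suen, W., and Yariv, L. (2018). Deliberating collective decisions. *Review of Economic Studies*, 85(2):929–963.

Christensen, S. and Lindensjö, K. (2020). On time-inconsistent stopping problems and mixed strategy stopping times. *Stochastic Processes and their Applications*, 130(5):2886–2917.

Décamps, J.-P., Gensbittel, F., and Mariotti, T. (2022). Mixed-strategy equilibria in the war of attrition under uncertainty. arXiv:2210.08848.

Ekström, E., Glover, K., and Leniec, M. (2017). Dynkin games with heterogeneous beliefs. *Journal of Applied Probability*, 54(1):236–251.

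Epstein, L. G. and Ji, S. (2022). Optimal learning under robustness and time-consistency. *Operations Research*, 70(3). arXiv:1708.01890.

Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. *Journal of Mathematical Economics*, 18(2):141–153.

Huang, Y.-J. and Yu, X. (2021). Optimal stopping under model ambiguity: A time-consistent equilibrium approach. *Mathematical Finance*, 31(3). arXiv:1906.01232.

Peskir, G. and Shiryaev, A. (2006). *Optimal Stopping and Free-Boundary Problems*. Birkhäuser.

Wald, A. (1947). Foundations of a general theory of sequential decision functions. *Econometrica*, 15(4):279–313.

## A Mathematical Appendix

We use the maximum principle and Hopf's boundary lemma for operators $\gamma y''+\beta y'-\alpha y$ with bounded measurable coefficients and $\alpha\ge0$. Both hold when $y'$ is merely of locally bounded variation.

Every statement has a *mirror image*, obtained by exchanging $L$ with $R$, $\ell$ with $r$, $z$ with $-z$ and $q$ with $1-q$. We prove one statement of each such pair.

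### A.1 Preliminaries

Write $D=v_R-v_L$, and $V_q(z)=V(q(z),z)$ for a belief path $q$. Since $q'=q(1-q)$, direct computation from (1) and (2) gives
$$\begin{gathered}\mathcal B_qV_q=(V_q-U_\rho(q))\mu\ \text{ on }C,\\ \mathcal B_qU_\ell(q)=q\lambda_R\delta^R-c,\qquad \mathcal B_qU_r(q)=(1-q)\lambda_L\delta^L-c.\end{gathered} \tag{8}$$
On an interval without stopping, subtract the two equations in (2) and substitute $v_R=V_q+(1-q)D$ and $v_L=V_q-qD$. For every belief path this yields
$$\gamma D''+[\eta+\gamma(1-2q)]D'-[2\gamma q(1-q)+(1-q)\lambda_R+q\lambda_L]D=-\kappa[V_q]. \tag{9}$$

At a zero $z\in C$ of $D$, put $\xi^\pm(p)=pv_R'(z\pm)+(1-p)v_L'(z\pm)$. These affine functions have slopes $D'(z\pm)$ and satisfy $\xi^\pm(q(z))=V_q'(z\pm)$. By (2),
$$\gamma[\xi^+(p)-\xi^-(p)]=\mu(\{z\})\,[W(z)-U_{\rho(z)}(p)]. \tag{10}$$

Finally, differentiate $\kappa=\kappa[\phi]$ and eliminate $\phi''$ and $\phi'$. For any function $\pi$ we obtain
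$$\kappa'=2\mathcal B_\pi\phi+m(\phi)+\Big(1-2\pi-\frac{\eta}{2\gamma}\Big)\kappa,\qquad m:=2c-X-Y+\frac{\eta}{2\gamma}(X-Y). \tag{11}$$
The function $m$ is affine, with slope $\lambda_L+\lambda_R+\eta^2/2\gamma\ge0$.

We now check that $\Phi''(p_*)>0$. Otherwise $\phi=\Phi(q(\cdot))$ has $\phi'=\phi''=0$ at its minimum, and hence also $\phi'''=0$. The equation $\mathcal B_q\phi=0$ and its derivative then give $X(w_*)=Y(w_*)=c$. So the constant $w_*$ solves the same initial value problem as $\phi$, which contradicts smooth pasting.

**Lemma 1.** *Fix a strategy and a belief path $q$. Suppose that $V_q(z_0)\le U_\ell(q(z_0))$, $q(z_0)\le\hat p$ and $q(z_0)\lambda_R\delta^R\le c$. Then $V_q(z)<U_\ell(q(z))$ for every $z<z_0$ outside $S$.*

*Proof.* Start at $z$, and let $\tau>0$ be the first time at which the DM stops, news arrives, or $Z$ hits $z_0$. Without news, the continuation payoff at $\tau$ is at most $U_\ell(q(Z_\tau))$. By Dynkin's formula and (8),
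$$V_q(z)-U_\ell(q(z))\le\mathbb E\int_0^\tau\big(q(Z_t)\lambda_R\delta^R-c\big)\,dt<0.\qquad\square$$

Call a bounded, continuous, nonconstant function $\phi:\mathbb R\to[\hat u,\infty)$ a *supersolution* if

- $\phi'$ is of locally bounded variation;
- $\liminf_{|z|\to\infty}\phi\ge w_0$;
- $\mathcal B_\pi\phi\le0$ for some measurable $\pi$ with $\pi(z)\in I(\phi(z))$.

All kinks of a supersolution are concave.

**Lemma 2.** *Let $\phi$ be a supersolution and let $\kappa=\kappa[\phi]$.*

*(a) We have $\phi\ge w_0$, and $\phi>w_0$ if $c\le\underline c$.*

*(b) Let $J=\{w\ge w_0:m(w)\le0\}$ and suppose $\phi(z)\in J$. Then either $X>Y$ throughout $J$ and $\kappa(z+)>0$, or $X<Y$ throughout $J$ and $\kappa(z-)<0$.*

*(c) Suppose $\mathcal B_\pi\phi=0$ on $(s,t)$. If $\kappa(s+)\ge0$, then $\kappa>0$ on $(s,t)$ and $\kappa(t-)>0$.*

*Proof.* (a) There is nothing to prove if $c>\underline c$. Otherwise $h(w_0)=c$. If $\phi\le w_0$ somewhere, then $\phi$ attains a minimum $w\le w_0$. Since $h$ is locally Lipschitz and $h(w)\ge c$,
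$$\pi X(\phi)+(1-\pi)Y(\phi)\ge h(\phi)\ge c-\alpha(\phi-w)$$
for some constant $\alpha\ge0$. Hence $y=\phi-w\ge0$ satisfies $\gamma y''+\beta y'-\alpha y\le0$ and has a zero. By the strong maximum principle $\phi$ is constant, a contradiction.

(b) The set $J$ is a compact interval with left end $w_0$. Suppose $X=Y$ at some $w\in J$. Then $0\ge m(w)=2(c-h(w))$, which forces $w=w_0$, $h(w_0)=c$ and $J=\{w_0\}$. This is incompatible with (a) and $\phi(z)\in J$. So $X-Y$ has a constant sign on $J$, say $X-Y\ge\epsilon>0$.

We claim that the property "$\phi\in J$ and $\kappa\le0$" persists as $z$ increases. Where it holds, $2\gamma\phi'=\kappa-(X-Y)\le-\epsilon$. Thus $\phi$ falls and, being at least $w_0$, stays in $J$. Then $m(\phi)\le0$, and (11) with Gronwall's inequality keeps $\kappa\le0$. If $\kappa(z+)\le0$, the function $\phi$ would therefore fall without bound, which is impossible.

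(c) Since $\kappa(z+)\le\kappa(z-)$, part (b) shows that $m(\phi(z))>0$ whenever a one-sided value of $\kappa$ vanishes at $z$. By (11), $\kappa$ is strictly increasing near each of its zeros in $[s,t]$. $\square$

Note that $\kappa[\phi]$ is constant wherever $\phi$ is constant. So the sign of $\kappa$ is also carried across such intervals.

Put $\chi(w)=-\delta_\ell\,\pi_\ell(w)(1-\pi_\ell(w))$. This is the slope of $U_\ell$ along a belief path at the point where $U_\ell=w$. Call $(q,w)$ *degenerate* if $q=\pi_\ell(w)$ and $q\lambda_R\delta^R\le c$, and set $d(q,w)=0$ in that case.

**Lemma 3.** *Let $w\in[\hat u,w_*]$ and $q\in I(w)$. Let $q(\cdot)$ be the belief path with $q(0)=q$.*

*(a) The function $f$ is continuous, strictly increasing in $w$ and strictly concave in $q$. At a degenerate point, $f=\chi(w)$ and $f_q=+\infty$.*

*(b) At any other point, the minimizer $d(q,w)$ is the only $d>0$ for which the value along $q(\cdot)$ pastes smoothly to $U_\ell$ at $-d$. There $f_q=(v_R^d-v_L^d)'(0)$, $f_{qq}<0$ and $f_{qw}<0$. If in addition $q=\pi_\ell(w)$, then $f<\chi(w)$.*

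*(c) We have $f\le q(1-q)\Phi'(q)\le g$. Both inequalities are strict unless $(q,w)=(p_*,w_*)$. At that point $f=g=0$ and $f_q=g_q>0$.*

*(d) Let $F$ be the value along $q(\cdot)$ for $d=d(q,w)$, extended by $U_\ell(q(\cdot))$ to the left of $-d$. Then $F$ is $C^1$, $F\ge U(q(\cdot))$ and $\mathcal B_{q(\cdot)}F\le0$.*

*Proof.* (a) and (b). Put $E(y)=(1-q)(v_L^d-u_\ell^L)+qe^y(v_R^d-u_\ell^R)$. This is a positive multiple of the excess of the value over $U_\ell(q(y))$. It satisfies $E(-d)=0$, $E(0)=w-U_\ell(q)$ and
$$\gamma E''+(\eta-\gamma)E'-\lambda_LE=n(y):=(1-q)c+qe^y(c-\lambda_R\delta^R).$$
The function $n(y)$ has the sign of $c-q(y)\lambda_R\delta^R$. The characteristic roots satisfy $\theta_1\le0$ and $\theta_2\ge1$. Let $k(s)=(e^{\theta_2s}-e^{\theta_1s})/[\gamma(\theta_2-\theta_1)]$. Variation of constants gives
$$\gamma k(d)E'(-d)=w-U_\ell(q)-N(d),\qquad N(d):=\int_0^dk(s)n(-s)\,ds .$$

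The objective in (3) equals $E'(0)-q(w-u_\ell^R)$. The function $\partial_dE$ solves the homogeneous equation, vanishes at $0$, and equals $E'(-d)$ at $-d$. So the derivative of the objective in $d$ has the sign of $-E'(-d)$, which is the sign of $N(d)-(w-U_\ell(q))$.

The function $N$ starts at zero, falls initially if and only if $n(0)<0$, and then increases to infinity. Hence the minimizer is the largest root of $N(d)=w-U_\ell(q)$. It is zero exactly at degenerate points. Otherwise it is the only positive root, and $n(-d)>0$. The root is continuous in $(q,w)$. At nondegenerate points it is smooth and $d_w>0$. Moreover,
$$f=\int_0^{d}k'(s)n(-s)\,ds-q(w-u_\ell^R),$$
so $f$ is continuous. If $q=\pi_\ell(w)$, the objective tends to $\chi(w)$ as $d\downarrow0$. This gives both statements about $\chi$.

Write $\xi_\omega=(v_\omega^d)'(0)$. For fixed $d$ we have $\partial_w\xi_L=k'(d)/k(d)>1$ and $\partial_w\xi_R=\partial_w\xi_L-1$. So $f$ is strictly increasing in $w$. As an infimum of affine functions, $f$ is concave in $q$, and $f_q=\xi_R-\xi_L$. This difference behaves like $\delta_\ell/d$ as $d\downarrow0$.

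Since $w<u_\ell^L$, Hopf's lemma gives $(v_L^d)'(-d)<0$. Smooth pasting reads
$$(1-q)(v_L^d)'(-d)+qe^{-d}(v_R^d)'(-d)=0 .$$
It implies $(v_R^d)'(-d)>0$. It also expresses $q$ as a smooth function of $d$, so $d_q\ne0$. By the argument used for $E$, $\partial_d\xi_\omega$ has the sign of $-(v_\omega^d)'(-d)$. Thus $\partial_d(\xi_R-\xi_L)<0$. Therefore $f_{qq}$ is nonzero, hence negative, and $f_{qw}=-1+d_w\,\partial_d(\xi_R-\xi_L)<0$.

(c) Choose $d$ so that $q(-d)=p_\ell^B$. The resulting value minus $\Phi(q(\cdot))$ solves a homogeneous equation, vanishes at $-d$, and equals $w-\Phi(q)\le0$ at $0$. Its slope at $0$ is therefore negative, unless $w=\Phi(q)$. In that case $(q,w)=(p_*,w_*)$ and this $d$ satisfies smooth pasting, so $f=0$. The inequality for $g$ is the mirror image. At $p_*$ both functions touch $q(1-q)\Phi'(q)$, so $f_q=g_q=p_*(1-p_*)\Phi''(p_*)>0$.

(d) Smooth pasting and $n(-d)\ge0$ give $F\in C^1$ and $\mathcal B_{q(\cdot)}F\le0$. The formula $E(y)=\int_{-d}^yk(y-s)n(s)\,ds$ shows that $E\ge0$ for as long as $n\ge0$. On the remaining interval $n\le0$, and $E\ge0$ by the maximum principle. So $F\ge U_\ell(q(\cdot))$.

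Suppose that $x=F-U_r(q(\cdot))$ is negative somewhere. It decreases up to $-d$, and $x(0)\ge0$. So it has a negative minimum in $(-d,0)$. At that point $\mathcal B_{q(\cdot)}U_r\le0$, and by (8) the inequality is strict further to the right. Hopf's lemma gives $x'(0)>0$, that is, $f>q(1-q)\delta_r$. This contradicts (c), because $\Phi'\le\delta_r$. $\square$

### A.2 Construction of the profiles

Say that a pair $\underline q<\overline q$ in $I(w)$ *separates* if the line through $(\underline q,g(\underline q,w))$ and $(\overline q,f(\overline q,w))$ lies between $f(\cdot,w)$ and $g(\cdot,w)$ on $I(w)$.

**Lemma 4.** *For $w\in(\hat u,w_*)$, problem (4) has a unique maximizer, and it is the only separating pair. No pair separates at $w=w_*$. The numbers $w_1,w_2,w_3$ exist as described in Section 3.2. The function $\Delta^s$ is continuous, increasing on $[w_1,w_2]$, and strictly decreasing to $0$ on $[w_3,w_*)$.*

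*Proof.* By Lemma 3(c), the ratio in (4) tends to $-\infty$ near the diagonal, so a maximizer exists. At a maximizer, $\overline q$ is a local, hence global, maximizer of the strictly concave function $f-Kq$ on $I(w)$. Likewise $\underline q$ minimizes $g-Kq$. This gives uniqueness and separation. Conversely, a separating line bounds the slope of every other chord, so a separating pair is the maximizer.

The same optimality conditions show that $a_r,a_\ell\ge0$. They also show that $a_r>0$ requires $\overline q=\pi_r(w)$, and that $a_\ell>0$ requires $\underline q=\pi_\ell(w)$.

By the maximum theorem, $K$ and the maximizer are continuous. By Lemma 3(a), $K$ is strictly increasing. By Lemma 3(c), $K$ tends to $-\infty$ as $w\downarrow\hat u$ and is positive near $w_*$. This defines $w_1$.

At $w_*$, the only line between $f$ and $g$ is their common tangent at $p_*$, and it touches them nowhere else. So no pair separates at $w_*$. Passing to the limit in the separating lines shows that $\underline q,\overline q\to p_*$ as $w\uparrow w_*$. Hence $\Delta^s\to0$, and $a_r=a_\ell=0$ near $w_*$.

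We have $a_r>0$ if and only if $f_q(\pi_r(w),w)>K(w)$. The left side decreases in $w$ by Lemma 3(b), while the right side increases. The same holds for $a_\ell$, which gives $w_2$ and $w_3$. On $[w_1,w_2)$, the function $\Delta^s=\operatorname{logit}\pi_r-\operatorname{logit}\pi_\ell$ is increasing. On $[w_3,w_*)$ we have $f_q(\overline q,w)=K(w)$, so $\overline q$ is strictly decreasing by Lemma 3(b). Symmetrically, $\underline q$ is strictly increasing. $\square$

**Lemma 5.** *Problem (6) has a unique solution. Its endpoint values exceed $\hat u$, and $\{W_T=\hat u\}$ is an interval, possibly empty. The function $\Delta^h$ is continuous, $\Delta^h(0+)=\Delta^s(w_1)$, and $\Delta^h(T)-T$ is bounded.*

*Proof.* Write $\min_{q\in I(W)}\mathcal B_qW=\gamma W''+H(W,W')$. The function $H$ is locally Lipschitz, nonincreasing in its first argument, and Lipschitz in its second with some constant $B$. Also $H(w,0)=h(w)-c$. By Lemma 3, $\overline f$ is continuous and strictly increasing, with $\overline f(\hat u)<0<\overline f(w_*)$. The same is true of $-\underline g$.

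*Uniqueness.* Let $y$ be the difference of two solutions. Where $y>0$ we have $\gamma y''+B|y'|\ge0$. Moreover $y'(0)>0$ if $y(0)>0$, and $y'(T)<0$ if $y(T)>0$. By the strong maximum principle, $y$ has no positive maximum.

*Existence.* Extend $H$, $\overline f$ and $\underline g$ so that they are constant in $w$ outside $[\hat u,w_*]$. Consider the penalized equation
$$\gamma W''+H(W,W')+j(\hat u-W)^+=0,\qquad W'(0)=\overline f(W(0)).$$
At a critical point, $W''>0$ if $W\ge w_*$, and $W''<0$ if $W<\hat u-c/j$. So the solution starting from $w_*$ increases and ends with $W'>0>\underline g$. The solution starting from $\hat u-c/j$ decreases and ends with $W'<0<\underline g$. Some intermediate starting value therefore meets the boundary condition at $T$.

The same sign conditions confine that solution to $[\hat u-c/j,w_*]$. The penalty is thus at most $c$, and $W'$ and $W''$ are bounded uniformly in $j$. A subsequential limit as $j\to\infty$ solves (6).

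*Properties.* The endpoint values exceed $\hat u$ because $\overline f(\hat u)<0<\underline g(\hat u)$. If $W_T$ touches $\hat u$, then $H(\hat u,0)\le0$ and so $w_0=\hat u$. There is no interior local maximum above $w_0$, because $h<c$ there. Hence the contact set is an interval.

Continuity in $T$ follows from compactness and uniqueness. As $T\downarrow0$, both endpoint values converge to the unique solution of $\overline f(w)=\underline g(w)$. This solution is $w_1$, where the separating line is horizontal, so $\Delta^h(0+)=\Delta^s(w_1)$. Finally, $\underline q$ and $\overline q$ lie in $I(w_*)$, a compact subset of $(0,1)$. $\square$

### A.3 Proof of Theorem 1: verification of equilibrium conditions

Fix a profile. Define $v_L$ and $v_R$ by joining the pieces in Section 3.2. Let $W$ equal $V_{\overline p}$ to the left of $z_-$, $V_{\underline p}$ to the right of $z_+$, and the common value in between.

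In a hedging profile $W$ is $C^1$. In a switching profile its slope jumps by $-K(\overline q-\underline q)\le0$ at $z_-$. By Lemma 3(d) and (6), $W$ is a supersolution. Write $\kappa=\kappa[W]$, $f_q=f_q(\overline q,w_-)$ and $g_q=g_q(\underline q,w_+)$. The point $(\overline q,w_-)$ is not degenerate, so $f_q=D'(z_--)$.

**Claim 1.** *If $f_q\ge0$, then $D<0$ to the left of $z_-$. If $f_q\le0$, then $\kappa(z_--)\ge0$.*

Suppose first that $D\ge0$ somewhere in $(z_\ell,z_-)$. Then $D$ has a nonnegative interior maximum, at which $\kappa\ge0$ by (9). By Lemma 2(c), $\kappa>0$ from there up to $z_-$. Equation (9) and Hopf's lemma give $f_q<0$.

Otherwise $D<0$ on $(z_\ell,z_-)$, so $f_q\ge0$. If $f_q=0$, then $D''(z_--)\le0$, and (9) gives $\kappa(z_--)\ge0$. The claim holds in both cases.

**Claim 2.** *In a hedging profile, $W'\ge\chi(W)$ at every $z\in[z_-,z_+)$ with $\kappa(z)\ge0$.*

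Put $y=W'-\chi(W)$. Where $W>\hat u$, (6) gives $\mathcal B_{\pi_\ell(W)}W\ge0$, with equality if $\kappa\ge0$. Using (8), this becomes
$$\gamma y'+\beta y\ge c-\pi_\ell(W)\lambda_R\delta^R,\qquad\text{with equality if }\kappa\ge0, \tag{12}$$
for a bounded function $\beta$. Suppose that $y(z)<0$ and $\kappa(z)\ge0$. As long as $y<0$ we have $W'<0$, so $W>\hat u$ and $\pi_\ell(W)$ is increasing.

If the right side of (12) is nonnegative at $z$, then this sign and $y<0$ persist leftwards to $z_-$. But by Lemma 3(a),
$$W'(z_-)=\overline f(w_-)\ge f(\pi_\ell(w_-),w_-)=\chi(w_-),$$
a contradiction.

If the right side is negative at $z$, then this sign, $\kappa\ge0$ and $y<0$ persist rightwards, and $\kappa(z_+)>0$. By the mirror image of Claim 1, $g_q>0$, so $\underline q=\pi_\ell(w_+)$. Since $W\ge U_\ell(\underline p)$ to the right of $z_+$, with equality at $z_+$, we obtain $y(z_+)\ge0$. This is again a contradiction.

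*The atoms of a hedging profile.* Suppose $f_q<0$. Then $\overline q=\pi_\ell(w_-)$, and $W'(z_-)<\chi(w_-)$ by Lemma 3(b). This is incompatible with Claims 1 and 2. Hence $a_r\ge0$, and $a_r>0$ only if $\overline q=\pi_r(w_-)$. The mirror statements hold for $a_\ell$.

If both atoms were zero, Claim 1 would give $\kappa(z_-)\ge0\ge\kappa(z_+)$, contrary to Lemma 2(c). So at least one atom is positive.

*Nature's choice in a hedging profile.* On $(z_-,z_+)$, let $\pi=\pi_r(W)$ where $\kappa<0$, and $\pi=\pi_\ell(W)$ where $\kappa\ge0$. By Lemma 2(c), the first set lies to the left of the second. Claim 2 and its mirror image say that $t(z)=\operatorname{logit}\pi(z)-z$ is nonincreasing on each set. Between the two sets $t$ can only jump down.

If $\kappa(z_-)<0$, then $\pi(z_-+)=\overline q$ by Claim 1. Otherwise $\pi(z_-+)=\pi_\ell(w_-)\le\overline q$. Thus $t(z_-+)\le\Delta^h/2$, and symmetrically $t(z_+-)\ge-\Delta^h/2$. It follows that $\pi(z)\in\mathcal P(z)$.

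By (12), $y$ cannot vanish on an interval where $\kappa\ge0$, since $\pi_\ell(W)$ would then be both constant and strictly increasing. With the mirror image, this shows that $t$ is not constant. Hence $\Delta^h(T)>0$.

*Values.* Where $W>\hat u$ in the middle region, $\mathcal B_qW=(q-\pi)\kappa$ for all $q$. This equals $(W-U_\ell(q))\kappa/\delta_\ell$ if $\kappa>0$, and $(W-U_r(q))(-\kappa)/\delta_r$ if $\kappa<0$. So (2) holds there.

In both families, the jump $\xi^+-\xi^-$ consists of the term $(f_q-K)(\overline q-p)$ at $z_-$ and the term $(g_q-K)(p-\underline q)$ at $z_+$. With the atoms (5), this is (10). Hence $v_L$ and $v_R$ are the values of the profile.

*Incentives.* By Claim 1, $D<0$ to the left of $z_-$ and $D>0$ to the right of $z_+$. Take $\pi=\overline p$ on the former set and $\pi=\underline p$ on the latter. Take $\pi(z_-)=\overline q$ and $\pi(z_+)=\underline q$. In a switching profile, where these states coincide, take $\overline q$ if $a_r>0$ and $\underline q$ otherwise.

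Then $\pi$ is a worst-case belief everywhere, (E1) follows from Lemma 3(d), and (E2) holds by construction. On the two outer stopping regions, (E3) follows from Lemma 3(d) and Dynkin's formula.

Finally, let $W(z)=\hat u$, and let $q$ be the belief path through $\hat p$ at $z$. Within distance $\epsilon$ of $z$ we have $V_q=W$ and $q-\pi=O(\epsilon)$, so $\mathcal B_qW\le O(\epsilon)$. The gain from delay is at most $O(\epsilon^3)$, and (E3) holds. Every profile is therefore an equilibrium.

### A.4 Proof of Theorem 1: there are no other equilibria

Fix an equilibrium. By (E1), its values are finite and $W\ge\underline U$. A Bayesian can imitate any strategy, so $V(p,z)\le\Phi(p)$ for all $p$. In particular, $W\le w_*$ at every zero of $D$. By (E1) and (E2), each action that is used yields $W$ at the belief $\pi$.

**Step 1: the stopping set.** At $z\in S$, the pair $(\rho,\pi)$ is a saddle point of the static problem, so $W=\underline U$. Moreover $\rho=0$ if $\overline p<\hat p$, $\rho=\hat\rho$ if $\underline p<\hat p<\overline p$, and $\rho=1$ if $\underline p>\hat p$.

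The belief path through $\pi(z)$ stays in $\mathcal P$, so the value along it is at least $W$. Dynkin's formula and (E3) therefore give
$$\mathcal B_{\pi(z)}\phi(z)\le0\quad\text{if }z\in S,\ \phi\in C^2,\ \phi\le W\text{ near }z,\text{ and }\phi(z)=W(z). \tag{13}$$
So $W$ has no convex kink at a point of $S$. Also, $S$ excludes the two states at which $\overline p=\hat p$ or $\underline p=\hat p$, since $\underline U$ has convex kinks there.

If $z\in S$ and $\overline p(z)<\hat p$, then (13) with $\phi=U_\ell(\overline p)$ gives $\overline p(z)\lambda_R\delta^R\le c$. By Lemma 1 and (E1), all lower states then belong to $S$. All states with $\overline p<p_\ell^B$ belong to $S$ as well: apply Lemma 1 at the point where the relevant belief path reaches $p_\ell^B$. Hence
$$S=(-\infty,z_\ell]\cup S_0\cup[z_r,\infty),$$
where $S_0$ is a compact subset of $\{\underline p<\hat p<\overline p\}$.

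Since $\rho$ is locally constant on $S$ and $\mu$ is finite on bounded sets, the values are continuous. Near $S_0$, $W$ is close to $\hat u$, and so is below both $U(\underline p)$ and $U(\overline p)$. By (E1), $D=0$ on a neighborhood of $S_0$.

**Step 2: $W$ is a supersolution.** On $C$, the function $W=\min\{V_{\underline p},V_{\overline p}\}$ has a derivative of locally bounded variation. Where $D\ne0$, (8) and (E2) give $\mathcal B_\pi W=0$.

At all but countably many zeros of $D$ we have $W'=v_L'=v_R'$. If two functions of bounded variation agree on a set, then the nonatomic parts of their derivatives agree on that set (Ambrosio, Fusco and Pallara, 2000, Proposition 3.92). Weighting the equations in (2) by $\pi$ and $1-\pi$, and using (E2), shows that the nonatomic part of $\mathcal B_\pi W$ vanishes on $C\cap\{D=0\}$ too.

At a zero of $D$ in $C$, (10) and (E2) give
$$W'(z+)=\min_{\mathcal P(z)}\xi^+\le\xi^+(\pi)=\xi^-(\pi)\le\max_{\mathcal P(z)}\xi^-=W'(z-). \tag{14}$$
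So all kinks are concave.

On an open subinterval of $C$ where $D\equiv0$, there are no kinks, and (2) gives
$$\kappa[W]\,dz=[(1-\rho)\delta_\ell-\rho\delta_r]\,\mu .$$
Almost everywhere on $\{\kappa[W]>0\}$ action $\ell$ is thus used, so $\pi=\pi_\ell(W)$. Symmetrically, $\pi=\pi_r(W)$ on $\{\kappa[W]<0\}$. Therefore $\min_{q\in I(W)}\mathcal B_qW=0$ on such an interval.

If $S_0\neq\emptyset$, then (13) with $\phi=\hat u$ gives $c\ge\underline c$. The last equation then rules out local maxima of $W$ above $\hat u$ near $S_0$. So $W\equiv\hat u$ between nearby points of $S_0$, and $S_0$ is covered by finitely many intervals on which $W\equiv\hat u$. On these intervals $\mathcal B_\pi W=\underline c-c\le0$. On the outer stopping regions $\mathcal B_\pi W\le0$ by Step 1. By (13) and $W\ge\underline U$, there are no kinks at points of $S$. Thus $W$ is a supersolution.

**Step 3: there is no randomization where $D\ne0$.** Suppose that $z\in C$, $D(z)<0$ and $W(z)=U_a(\overline p(z))$ for some $a$. Near $z$ we have $W\ge U(\overline p)$ and $\mathcal B_{\overline p}W=0$. So $a$ is optimal at $\overline p(z)$, and $\mathcal B_{\overline p}U_a(\overline p)\le0$ at $z$. Lemma 1 or its mirror image gives $W<U_a(\overline p)$ on one side of $z$, a contradiction. Hence $W>U(\pi)$ on $C\cap\{D\ne0\}$, and $\mu$ vanishes there.

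**Step 4: the set $\{D=0\}$ is an interval.** At a zero of $D$ in $C$, define
$$\kappa^\circ=2\gamma\,\xi^\pm(\pi)+X(W)-Y(W).$$
By (14), the choice of sign does not matter. By symmetry, it suffices to rule out a bounded component $(z_1,z_2)$ of $\{D>0\}$. By Step 1, its closure lies in $C$.

*(a) We have $D'(z_2-)<0$ and $\kappa^\circ(z_2)>0$.* Let $z_m$ maximize $D$ on the component. By (9), $\kappa[V_q](z_m)>0$ for every belief path $q$. By Lemma 2(c), $\kappa[W]>0$ on $[z_m,z_2)$. Equation (9) and Hopf's lemma then give $D'(z_2-)<0$.

Now let $q$ be the path through $\pi(z_2)$. Suppose that $\kappa[V_q]$ first vanishes at $z'\in(z_m,z_2]$. By (11), $m(V_q(z'))\le0$. Since $w_0\le W\le V_q$, both $V_q(z')$ and $W(z')$ lie in $J$. As $\kappa[W](z'-)\ge0$, Lemma 2(b) shows that $X>Y$ on $J$.

The persistence argument in the proof of Lemma 2(b) applies to $V_q$ on $[z',z_2]$. It gives $W(z_2)\in J$ and $\kappa^\circ(z_2)\le0$. By (14), $\kappa[W](z_2+)\le0$, which contradicts Lemma 2(b). This proves (a).

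Its mirror image reads: *at the left end of a bounded component of $\{D<0\}$, we have $\kappa^\circ<0$.*

*(b) We have $\underline p(z_2)\lambda_R\delta^R>c$, and $W$ falls below $U_\ell(\underline p)$ at $z_2$.* By (a) and its mirror image, no component of $\{D<0\}$ starts at $z_2$. So $D'(z_2+)\ge0$. By (10), $\mu$ has an atom at $z_2$ that uses $\ell$. Thus $U_\ell(\pi)=W\ge U(\underline p)$ at $z_2$, which forces $\pi=\underline p\le\hat p$.

Since $W\ge U_\ell(\underline p)$ on $(z_1,z_2)$, Lemma 1 gives $\underline p(z_2)\lambda_R\delta^R>c$. By (8) and Hopf's lemma, $W-U_\ell(\underline p)$ has a negative left derivative at $z_2$. By (14), its right derivative is negative too.

*(c) A contradiction.* Let $(z_2,z_3)$ be the maximal interval on which $W<U_\ell(\underline p)$. It is bounded, and $D\le0$ on it by (E1). Let $z_4\in[z_2,z_3]$ be maximal such that $D\equiv0$ on $[z_2,z_4]$. If $z_4>z_2$, then (a), Step 2 and Lemma 2(c) give $\kappa[W]>0$ on $(z_2,z_4)$ and $\kappa[W](z_4-)>0$.

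Suppose $z_4<z_3$. Then $z_4\in C$ and $\kappa^\circ(z_4)>0$. So no component of $\{D<0\}$ starts at $z_4$, and such components must accumulate at $z_4$ from the right. Then $D'(z_4+)=0$, and the values of $\kappa^\circ$ at their left ends converge to $\kappa^\circ(z_4)>0$. This contradicts the mirror image of (a).

Hence $z_4=z_3$. On $(z_2,z_3)$ we have $\kappa[W]>0$ and $\pi\ge\underline p$, so
$$\mathcal B_{\underline p}W\le\mathcal B_\pi W\le0<\mathcal B_{\underline p}U_\ell(\underline p).$$
The difference $W-U_\ell(\underline p)$ vanishes at both ends. By the maximum principle it is nonnegative in between, which is the desired contradiction.

Thus $\{D=0\}=[z_-,z_+]$, with $D<0$ to the left and $D>0$ to the right.

**Step 5: identification.** Let $w_\pm=W(z_\pm)$, $\overline q=\overline p(z_-)$ and $\underline q=\underline p(z_+)$. By (E1) and continuity, $\overline q\in I(w_-)$ and $\underline q\in I(w_+)$. There is no stopping on $(z_\ell,z_-)$, and there is smooth pasting at $z_\ell$. By Lemma 3(b), $z_--z_\ell=d(\overline q,w_-)$. The function $\xi^-$ at $z_-$ is then the tangent to $f(\cdot,w_-)$ at $\overline q$, and its slope is $D'(z_--)\ge0$.

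If an atom at $z_-$ uses $r$, then $U_r(\pi)=w_-\ge U_r(\overline q)$, so $\pi=\overline q=\pi_r(w_-)$. The mirror statements hold at $z_+$.

Suppose first that $z_-=z_+$, and write $w=w_\pm$. By (10), $f\le\xi^-\le\xi^+\le g$ on $I(w)$. Since $\underline q<\overline q$, we have $w>\hat u$, so an atom uses only one action. If there is no atom, or the atom uses $r$, then $\xi^+$ touches $g$ at $\underline q$ and $f$ at $\overline q$. If the atom uses $\ell$, then $\xi^-$ does so.

The pair therefore separates, with a line of nonnegative slope, and at most one of the numbers in (5) is positive. By Lemma 4, the equilibrium is the switching profile of some $w\in[w_2,w_*)$.

Suppose next that $T=z_+-z_->0$. Then $D'(z_-+)=0$. Either $f_q(\overline q,w_-)=0$, or by (10) there is an atom using $r$ and $\overline q=\pi_r(w_-)$. In both cases $\overline q=q_-(w_-)$, and (14) gives $W'(z_-+)=\overline f(w_-)$. Together with the mirror image and Step 2, this shows that $W$ solves (6) on $[z_-,z_+]$. By Lemma 5, the equilibrium is the hedging profile of length $T$.

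### A.5 Proof of Theorem 1: existence and uniqueness

Sections A.3 and A.4 prove (ii) and the description in (i).

*Existence.* By Lemma 4, $\Delta^s$ takes every value in $(0,\Delta^s(w_2)]$ on $[w_2,w_*)$. By Lemma 5, $\Delta^h$ takes every value above $\Delta^s(w_1)$. Since $\Delta^s(w_1)\le\Delta^s(w_2)$, every $\Delta>0$ is covered.

*Part (iii).* The profiles without an atom are the switching profiles with $w\ge w_3$, and these are pure. By Lemma 4, $\Delta^s$ maps $[w_3,w_*)$ bijectively onto $(0,\Delta^*]$.

*Small $\Delta$.* The function $\Delta^h$ is positive and continuous, has a positive limit at $0$, and tends to infinity. So it is bounded away from zero, as is $\Delta^s$ on $[w_2,w_3]$. For small $\Delta$ only the pure equilibrium remains.

*Large $\Delta$.* The functions $\Delta^s$ and $\Delta^h(T)-T$ are bounded. So for large $\Delta$ only hedging profiles with large $T$ remain, and $z_\pm=\pm\Delta/2+O(1)$.

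Fix $\epsilon>0$. Since $W_T$ has no interior local maximum above $w_0$, the set $\{W_T\ge w_0+\epsilon\}$ consists of at most two intervals. On them, $\gamma W_T''\ge\epsilon'-B|W_T'|$, where $\epsilon'=c-h(w_0+\epsilon)>0$. On each interval, $W_T'$ therefore crosses the band $|W_T'|\le\epsilon'/2B$ at most once, and within a bounded distance. Outside the band, $W_T$ is monotone with slope bounded away from zero.

The lengths of the two intervals are thus bounded uniformly in $T$, and each interval contains an end of $[0,T]$. With Lemma 2(a), this proves that $W(z)\to w_0$.

If $c>\underline c$, the same bound applies to $\{W_T>\hat u\}$, with $\epsilon'=c-\underline c$. So for large $T$ the contact set has length $T-O(1)$. Lengthening it produces the solutions for all larger $T$. Hence $\Delta^h(T)-T$ is eventually constant, and the equilibrium is unique.

If $c\le\underline c$, the contact set is empty by Lemma 2(a). We also have $\overline f(w_0)<0$. Otherwise, continuing the function $F$ of Lemma 3(d) by the constant $w_0$ would give a supersolution that attains $w_0$. Likewise $\underline g(w_0)>0$. So for large $T$ the minimum of $W_T$ is interior, and $\epsilon_T=c-h(\min W_T)\to0$.

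Insert a constant stretch $Q$ of length $\tau\le1$ at this minimum. Call the result $\tilde W$, and put $y=\tilde W-W_{T+\tau}$. The comparison argument of Lemma 5 gives $y\ge0$, and
$$\gamma y''+B|y'|\ge\alpha y-\epsilon_T\mathbf 1_Q,\qquad \alpha=\min_{q\in I(w_*)}\{q\lambda_R+(1-q)\lambda_L\}>0 .$$
If $M=\max y>0$, it is attained at an interior point $s$. For $T\ge2$ there is room for a unit interval on one side of $s$, say the right. Integration gives constants $c_1,c_2>0$, independent of $T$ and $\tau$, such that
$$y'(x)\ge c_1\int_s^xy-c_2\epsilon_T\tau\qquad\text{for }x\in[s,s+1].$$
Hence $y\ge M-c_2\epsilon_T\tau$ on this interval, and
$$0\ge y(s+1)-M\ge\tfrac{c_1}{2}(M-c_2\epsilon_T\tau)-c_2\epsilon_T\tau .$$
So $M=O(\epsilon_T\tau)$.

The endpoint values of $W_T$ stay in a compact subset of $(\hat u,w_*]$, because $\overline f(\hat u)<0<\underline g(\hat u)$ and $W_T''$ is uniformly bounded near the ends. On such a set $q_-$ and $q_+$ are Lipschitz, by Lemma 3(b). It follows from (7) that $\Delta^h(T+\tau)-\Delta^h(T)\ge\tau/2$ for large $T$. The equilibrium is again unique. $\square$

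### A.6 Proof of Proposition 1

By symmetry, $g(q,w)=-f(1-q,w)$. Uniqueness in (4) gives $\underline q=1-\overline q$ and $a_r=a_\ell$. Thus $w_2=w_3$, and every switching profile is pure.

At $w_1$, symmetry and $K=0$ give $f(\overline q,w_1)=0$. If $f_q(\overline q,w_1)$ were also zero, we would have $(v_R^d)'(0)=0$. The equation $\gamma(v_R''+v_R')=c$ would then give $v_R^d>w_1$ on $[-d,0)$, whereas $v_R^d(-d)=u_\ell^R<w_1$. So both numbers in (5) are positive at $w_1$. Hence $w_1<w_2$ and $\Delta_*<\Delta^*$.

Now let $W$ be the value of a hedging profile. By uniqueness in (6) it is symmetric about $z=0$, so $\kappa[W](0)=0$. By Lemma 2(c), $\kappa[W]<0$ on $(z_\ell,z_-]$ and $\kappa[W]>0$ on $[z_+,z_r)$. Together with (6), this shows that outside $S$,
$$\mathcal B_qW(z)\ge0\qquad\text{for all }q\in\mathcal P(z)\cap I(W(z)).$$

Let $\tilde W$ and $\tilde\pi$ belong to any equilibrium with the same $\Delta$. The set $\{W>\tilde W\}$ is bounded and disjoint from $S$. On it we have $\tilde\pi\in\mathcal P\cap I(W)$, so $\mathcal B_{\tilde\pi}W\ge0\ge\mathcal B_{\tilde\pi}\tilde W$. By the maximum principle the set is empty. Thus $W\le\tilde W$.

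In particular, two hedging profiles with the same $\Delta$ have the same $W$. Since $\kappa[W](z_+)>0$, the mirror image of Claim 1 gives $W(z_+)=U_\ell(\underline p(z_+))$. By Step 3, $z_+$ is the last state at which this equality holds. So $W$ determines $T=2z_+$.

The function $\Delta^h$ is therefore injective. By Lemma 5 it is an increasing bijection from $(0,\infty)$ onto $(\Delta_*,\infty)$. The count of equilibria now follows from Theorem 1.

Finally, the hedging profile has $W(0)<W(z_+)<U_\ell(\underline p(0))$. The value of the pure equilibrium at $0$ is at least $U_\ell(\underline p(0))$. $\square$

### A.7 Proof of Theorem 2

Write $\lambda=\lambda_R$. Let $\Phi_0$ be the Bayesian value for $\psi=0$. It is the better of taking $r$ at once and waiting for an optimal fixed time before taking $\ell$. Let $z_*$ be the state at which $\overline p$ equals the unique minimizer of $\Phi_0$.

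We use the following description of ACM's solution. For $z\le z_*$, we have $W^0=\Phi_0(\overline p)$. On $[z_*,\infty)$, $W^0$ is Lipschitz and solves
$$\max\{-\lambda W'+\Pi X(W)-c,\ \underline U-W\}=0\ \text{ a.e.},\qquad \Pi=\max\{\pi_\ell(W),\underline p\}. \tag{15}$$
Indeed, the first term vanishes in their Region 3, where $\Pi=\pi_\ell(W)$, and in their upper experimentation region, where $\Pi=\underline p$. Where the DM stops, $W=\underline U$ and the first term equals $\underline c-c\le0$ or $-c$.

Equation (15) has at most one Lipschitz solution with a given value at $z_*$. To see this, note that where $W^1>W^2$ we have $(W^1-W^2)'\le\text{const}\cdot(W^1-W^2)$, and apply Gronwall's inequality.

**Step 1: the Bayesian values $\Phi_n$ converge uniformly to $\Phi_0$.** Clearly $\Phi_n\ge\Phi_0$. Optimal rules have uniformly bounded expected durations, so truncating them at time $t$ loses $O(1/t)$. Up to time $t$, the laws of the Brownian signal in the two states differ by $O(\psi_n\sqrt t)$ in total variation. For fixed $t$, replacing that signal by pure noise therefore has a vanishing effect on the payoff. Let $n\to\infty$ and then $t\to\infty$.

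**Step 2: slope bounds.** For large $n$, the coefficient of $W_n'$ in (1) is at most $-\lambda/2$, and $\pi X(W_n)-c$ is uniformly bounded. Choose $M\ge\delta_r$ large and independent of $n$.

If $W_n'<-M$ somewhere, then $\mathcal B_\pi W_n\le0$ makes $W_n'$ decrease from there on. This is impossible, since $W_n$ is bounded. To the right of $z_-^n$, the function $W_n$ is $C^1$, satisfies $\mathcal B_\pi W_n=0$ outside $S$, and has slope at most $\delta_r$ on $S$. A slope above $M$ would likewise persist there. Hence $W_n'\ge-M$ everywhere, and $W_n'\le M$ on $(z_-^n,\infty)$.

**Step 3: the left side.** Since $\overline p(z_-^n)\in I(\min\Phi_n)$, the sequence $z_-^n$ is bounded. Pass to a subsequence with limit $\bar z$, and fix $z<\bar z$.

To the left of $z_-^n$ we have $W_n\ge U(\overline p)$ and $\mathcal B_{\overline p}W_n\le0$. So $W_n(z)\ge U_r(\overline p(z))$. Also, $W_n(z)$ is at least the payoff, under $\overline p(z)$, of waiting until time $t$ or until $Z$ hits $z_-^n$ and then taking $\ell$. For fixed $t$, the probability of hitting $z_-^n$ tends to zero. Together with $W_n\le\Phi_n(\overline p)$, this gives $W_n(z)\to\Phi_0(\overline p(z))$.

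By Step 2,
$$\min\Phi_n\ge W_n(z_-^n)\ge W_n(z)-M(z_-^n-z).$$
Let $n\to\infty$ and then $z\uparrow\bar z$. We obtain $\Phi_0(\overline p(\bar z))\le\min\Phi_0$. Thus $\bar z=z_*$, and $W_n(z_-^n)\to W^0(z_*)$.

**Step 4: the right side.** On $(z_-^n,z_+^n)$ we have
$$\kappa[W_n]\ge X(\min\Phi_n)-\psi_n^2M>0$$
for large $n$, so $\pi=\pi_\ell(W_n)\ge\underline p$. To the right of $z_+^n$ we have $\pi=\underline p\ge\pi_\ell(W_n)$. Hence $\pi=\Pi$ on $(z_-^n,\infty)$. There $\mathcal B_\Pi W_n\le0$, with equality where $W_n>\underline U$.

By Step 2, a further subsequence converges locally uniformly on $(z_*,\infty)$ to a Lipschitz function. By Step 3, its initial value is $W^0(z_*)$. The terms of (1) that contain $\gamma$ vanish in the sense of distributions, so the limit solves (15). It therefore equals $W^0$.

The limit does not depend on the subsequence, so $W_n\to W^0$ at every $z\ne z_*$. The functions $W_n(z)+Mz$ are nondecreasing and $W^0$ is continuous. The convergence is thus locally uniform on $\mathbb R$. $\square$
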